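# The Clifford torus in ℂP² as a minimizer beyond the Lagrangian class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Xie and Zhao proved that the Clifford torus minimizes the Willmore functionals $\mathcal W^-$ and $\mathcal W$ among oriented Lagrangian surfaces of positive genus in $\mathbb{CP}^2$. We prove a sharp inequality for all oriented surfaces of positive genus that reduces to theirs in the Lagrangian case. We deduce that the Clifford torus uniquely minimizes the conformally invariant functional $\mathcal W^-+5\mathcal W^+$ among all tori. We prove their conjecture on $\mathcal W$ for every surface whose Kähler angle lies in $[\pi/4,3\pi/4]$. Finally, we prove Oh's area conjecture in $\mathbb{CP}^2$ for two explicit classes of Hamiltonian deformations.

## 1. Introduction

Give $\mathbb{CP}^2$ the Fubini–Study metric of holomorphic sectional curvature $4$, with Kähler form $\omega$. Let $F:\Sigma\to\mathbb{CP}^2$ be a smooth immersion of a closed connected oriented surface, with mean curvature vector $H=\frac12\operatorname{tr}\mathrm{II}$. Write $F^*\omega=C\,dA$ and $C=\cos\theta$, where $\theta\in[0,\pi]$ is the Kähler angle. Thus $F$ is Lagrangian when $\theta\equiv\pi/2$. Montiel and Urbano [MU] studied the conformally invariant functionals
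$$\mathcal W^-=\int(2+|H|^2),\qquad \mathcal W^+=\int(6C^2+|H|^2),\qquad \mathcal W=\tfrac12(\mathcal W^-+\mathcal W^+).$$
The Clifford torus $T_{\rm CL}=\{|z_1|=|z_2|=|z_3|\}$ is minimal and Lagrangian. Its area is
$$A_0=\frac{4\pi^2}{3\sqrt3}=7.5976\ldots$$

### Known results

Wang, Xie and Zhao [WXZ] proved that *Lagrangian* surfaces of genus $g\ge1$ satisfy $\mathcal W^-\ge2A_0$ and $\mathcal W\ge A_0$, with equality only for the Clifford torus. For Lagrangian tori they obtained $\operatorname{Area}+\frac49\int|H|^2\ge A_0$. They showed that $\mathcal W^-\ge2A_0$ fails for some non-Lagrangian tori, and conjectured that $\mathcal W\ge A_0$ holds for all tori.

Since then, Lee and Yeon [LeY] have proved the Lagrangian Willmore conjecture in $\mathbb C^2$. Ni and Wang [NW] have proved the Willmore conjecture for tori in every $S^n$, which by (2) below gives $\mathcal W\ge2\pi^2/3=6.57\ldots$ for tori in $\mathbb{CP}^2$. To our knowledge, no sharp global inequality at the Clifford torus was known outside the Lagrangian class.

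Oh [O] conjectured that $T_{\rm CL}$ minimizes area among its Hamiltonian deformations. The best general bound we know is Goldstein's $\operatorname{Area}\ge\frac3\pi A_0=7.255\ldots$ [G].

### New results

In the first theorem, $|d\theta|$ is taken to be $0$ at complex points.

**Theorem 1.** *Every immersed closed oriented surface of genus $g\ge1$ in $\mathbb{CP}^2$ satisfies*
$$\mathcal W^-(F)+\int_\Sigma\Big(3C^2+\frac43|d\theta|^2\Big)dA\ \ge\ \frac{8\pi^2}{3\sqrt3}.$$
*Equality holds if and only if $F$ is congruent to the Clifford torus.*

The added integral vanishes for Lagrangian surfaces, so Theorem 1 contains the main theorem of [WXZ]. Their counterexamples show that some correction term is necessary.

**Theorem 2.** *Every immersed torus in $\mathbb{CP}^2$ satisfies $\mathcal W^-+5\mathcal W^+\ge 8\pi^2/(3\sqrt3)$. Equality holds if and only if it is congruent to the Clifford torus.*

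**Theorem 3.** *Every immersed closed oriented surface with $\pi/4\le\theta\le3\pi/4$ satisfies $\mathcal W\ge4\pi^2/(3\sqrt3)$. Equality holds if and only if it is congruent to the Clifford torus.*

So the conjecture of [WXZ] holds whenever each tangent plane is at least as close to being Lagrangian as to being complex.

**Theorem 4.** *Let $L$ be the image of $T_{\rm CL}$ under a Hamiltonian isotopy. Then*
$$\operatorname{Area}(L)+\frac17\int_L|H|^2\ \ge\ A_0.$$
*Moreover, $\operatorname{Area}(L)\ge A_0$ in each of the following cases.*

*(a) $\int_L|H|^2\le2$.*

*(b) The moving torus stays in $\{z_1z_2z_3\ne0\}$, and $L\subset\{|z_j|^2\ge|z|^2/9\text{ for }j=1,2,3\}$.*

We do not prove either conjecture in full. The conjecture of [WXZ] is Theorem 2 with $1$ in place of $5$, and Oh's is Theorem 4 with $0$ in place of $\frac17$. The right-hand sides above are sharp; we do not claim that the coefficients on the left are optimal.

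Theorems 1 and 2 follow the Chern–Lashof strategy of [WXZ], with a determinant identity that needs no Lagrangian hypothesis. Theorems 3 and 4 use a different method. We lift the torus to $S^5$ with monodromy in the cube roots of unity. Nontrivial monodromy along short loops gives a sharp Fourier estimate, and trivial monodromy is excluded by an isoperimetric inequality.

### Results used

1. **[WXZ, Theorem 3.1].** For real symmetric $3\times3$ matrices $M_1,M_2$ with trace-free parts $\mathring M_j$,
$$\int_{S^2}|\det[x,M_1x,M_2x]|\,dS\le\sqrt3\,|\mathring M_1\wedge\mathring M_2|\le\frac{\sqrt3}2\big(|\mathring M_1|^2+|\mathring M_2|^2\big).\tag{1}$$
We also use the equality case of their main theorem.

2. **Euclidean Willmore bounds.** Let $W=\int|H|^2$ for a closed immersed surface in $\mathbb R^n$. If the surface is not embedded, then $W\ge8\pi$ [LY]. If it is a torus, then $W\ge2\pi^2$ [NW]. If the torus has conformal modulus $a+ib$ with $0\le a\le\frac12$ and $a^2+b^2\ge1$, then $W\ge4\pi^2b/(1+b^2+a^2-a)$ [MR].

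3. **Chern–Lashof [CL].** The total absolute curvature of a closed submanifold of $\mathbb R^n$, divided by $\operatorname{Vol}(S^{n-1})$, is at least the sum of its Betti numbers.

4. **Almgren [A].** An integral $2$-cycle of mass $M$ in $\mathbb R^n$ bounds an integral current of mass at most $M^{3/2}/(6\sqrt\pi)$.

## 2. Preliminaries

Put $s=\sin\theta$ and
$$\mathcal A=\operatorname{Area},\quad \mathcal H=\int|H|^2,\quad \mathcal C=\int C^2,\quad \mathcal P=\int|d\theta|^2,\quad \mathcal T=\mathcal H+3\mathcal C.$$
Then $\mathcal W=\mathcal A+\mathcal T$, and Theorem 1 says that $\mathcal A+\frac12\mathcal T+\frac23\mathcal P\ge A_0$.

The map $[z]\mapsto zz^*$, $|z|=1$, embeds $\mathbb{CP}^2$ isometrically in the Hermitian matrices with inner product $\frac12\operatorname{tr}(XY)$. Let $e_1,e_2$ be horizontal lifts of an orthonormal tangent frame of $\Sigma$. The embedding adds to $H$ the orthogonal vector $e_1e_1^*+e_2e_2^*-2zz^*$, of squared length $3+C^2$. So the Euclidean Willmore energy of the image is
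$$W=3\mathcal A+\mathcal C+\mathcal H\le3\mathcal A+\mathcal T.\tag{2}$$

**Lemma 5.** *If $\mathcal A+\frac12\mathcal T\le A_0$, then $F$ is an embedding of degree zero. In particular, its normal bundle has Euler number zero.*

*Proof.* If $F$ is not embedded, then $\mathcal A+\frac12\mathcal T\ge W/3\ge8\pi/3>A_0$. If the degree $\frac1\pi\int C$ is nonzero, then $\mathcal A+\frac32\mathcal C\ge\sqrt6\int|C|\ge\sqrt6\,\pi>A_0$. The normal Euler number of an embedding is its homological self-intersection number. ∎

At each point choose an oriented orthonormal tangent frame $e_1,e_2$ and an orthonormal normal frame $\nu_1,\nu_2$ such that
$$Je_1=Ce_2+s\nu_1,\quad Je_2=-Ce_1+s\nu_2,\quad J\nu_1=-se_1-C\nu_2,\quad J\nu_2=-se_2+C\nu_1.\tag{3}$$
If $s>0$, the first two equations define $\nu_1,\nu_2$. If $s=0$, choose $\nu_1$ freely and put $\nu_2=-CJ\nu_1$. All these frames are negatively oriented in $\mathbb{CP}^2$, so they orient the normal bundle consistently.

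Let $B_k=\langle\mathrm{II},\nu_k\rangle$. Define $h,\phi,\psi\in\mathbb C$ by writing, for $\zeta=u+iv$,
$$B:=uB_1+vB_2=\begin{pmatrix}m+\operatorname{Re}w&\operatorname{Im}w\\ \operatorname{Im}w&m-\operatorname{Re}w\end{pmatrix},\qquad m=\operatorname{Re}(h\bar\zeta),\quad w=\phi\bar\zeta+\psi\zeta.$$
Then $|h|=|H|$. The Gauss and Ricci equations read
$$K=1+3C^2+|h|^2-2|\phi|^2-2|\psi|^2,\qquad K^\perp=1-3C^2-2|\phi|^2+2|\psi|^2.$$
If the normal Euler number is zero, integration gives
$$4\int|\phi|^2=2\mathcal A+\mathcal H+4\pi(g-1),\qquad 4\int|\psi|^2=\mathcal H+6\mathcal C+4\pi(g-1).\tag{4}$$

Define one-forms
$$q=B_1(\cdot,e_1)+B_2(\cdot,e_2),\qquad \varepsilon=B_1(\cdot,e_2)-B_2(\cdot,e_1).$$
From the definitions,
$$h+2\psi=q(e_1)+iq(e_2),\qquad h-2\psi=\varepsilon(e_2)-i\varepsilon(e_1).\tag{5}$$
Differentiating $C=\langle Je_1,e_2\rangle$ gives $dC=s\varepsilon$. Hence $|\varepsilon|=|d\theta|$ where $s>0$.

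Let $z$ be a local lift of $F$ to $S^5$, and let $\eta=\operatorname{Im}(z^*dz)$. Lift the frame horizontally and put $\sigma=\det_{\mathbb C}(z,e_1,e_2)$. By (3) there is a unit complex number $\mu$ with
$$\sigma=s\mu,\quad \det(z,\nu_1,e_2)=\det(z,e_1,\nu_2)=i\mu,\quad \det(z,\nu_2,e_2)=-\det(z,e_1,\nu_1)=C\mu.$$
Therefore
$$d\sigma-3i\eta\sigma=\det(z,\mathrm{II}(\cdot,e_1),e_2)+\det(z,e_1,\mathrm{II}(\cdot,e_2))=\mu\,(iq-C\varepsilon).\tag{6}$$
The differential of the smooth function $\sigma$ vanishes almost everywhere on its zero set. So $\varepsilon=0$ almost everywhere on $\{s=0\}$, and $\mathcal P=\int|\varepsilon|^2$. For a torus with normal Euler number zero, (4) and (5) now give
$$\mathcal P+\int|q|^2=4\mathcal T.\tag{7}$$

## 3. Proofs of Theorems 1 and 2

Let $\widehat\Sigma\to S^5\subset\mathbb R^6$ be the pull-back of the Hopf bundle. For $x=(t,u,v)\in S^2$, consider its shape operator in the direction $-tz+u\nu_1+v\nu_2$. In the frame $(iz,e_1,e_2)$ its determinant is
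$$p_s(x)=\det\begin{pmatrix}t&s\zeta^T\\ s\zeta&tI+B\end{pmatrix}=t\det(tI+B)-s^2\,\zeta^T\operatorname{adj}(tI+B)\,\zeta,$$
where $\zeta$ is read as the column $(u,v)^T$. Put $\mathcal I=\int_{S^2}|p_s|\,dS$.

**Lemma 6.** *Let $N=|\varepsilon|^2+|h|^2+2|\phi|^2-\frac23|\psi|^2$. Then*
$$\mathcal I\le\sqrt3\,(2s^2+N)+\frac\pi2|\varepsilon|^2+\pi C^2(1+|H|).$$

*Proof.* For fixed $B_1,B_2$ we have $p_s=s^2p_1+C^2p_0$. It therefore suffices to treat $s=1$ and $s=0$.

Consider the complex quadratic forms
$$\Phi_0=\overline{(h-\psi)}\,\zeta^2+2\psi|\zeta|^2+\phi\bar\zeta^2,\qquad \Phi_1=2t\zeta+\Phi_0.$$
For each $j$, write $\Phi_j=x^T(M_1+iM_2)x$ with $M_1,M_2$ real symmetric, and let $D_j=\det[x,M_1x,M_2x]$.

Put $n=\operatorname{Im}((2\psi-h)\bar\zeta)$. Then
$$\tfrac12\partial_\zeta\Phi_0=m+in,\qquad \tfrac12\partial_{\bar\zeta}\Phi_0=w.$$
So half the real Jacobian matrix of $\Phi_0$ in $(u,v)$ is $B+nJ_0$, where $J_0$ is rotation by $\pi/2$. The skew part $nJ_0$ adds $n^2$ to the determinant of a symmetric $2\times2$ matrix and contributes nothing to $\zeta^T\operatorname{adj}(\cdot)\zeta$. Hence
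$$D_1=\det\begin{pmatrix}t&\zeta^T\\ \zeta&tI+B+nJ_0\end{pmatrix}=p_1+tn^2,\qquad D_0=t(\det B+n^2).$$
Equivalently,
$$p_1=D_1-tn^2,\qquad p_0=D_0-tn^2+t^3+2t^2m.$$

The trace-free matrices of the forms $2t\zeta,\ \zeta^2,\ |\zeta|^2,\ \bar\zeta^2$ are Hermitian-orthogonal, with squared norms $4,\ 4,\ \frac23,\ 4$. Also $2|h-\psi|^2+\frac43|\psi|^2+2|\phi|^2=N$, by (5). Thus (1) gives
$$\int|D_1|\le\sqrt3\,(2+N),\qquad \int|D_0|\le\sqrt3\,N.$$
Finally, on $S^2$ we have $\int|t|n^2=\frac\pi2|\varepsilon|^2$, $\int|t|^3=\pi$ and $\int2t^2|m|=\pi|h|$. ∎

Suppose now that $F$ is an embedding of degree zero and genus $g\ge1$. Then $\widehat\Sigma\cong\Sigma\times S^1$ has total Betti number $4g+4$. The fibres have length $2\pi$ and $\operatorname{Vol}(S^5)=\pi^3$, so the Chern–Lashof inequality gives
$$\int_\Sigma\mathcal I\ge2\pi^2(g+1).$$
By (4),
$$\int N=\mathcal A+\mathcal P+\tfrac43\mathcal H-\mathcal C+\tfrac{4\pi}3(g-1).$$
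Put $\kappa=\pi/(3\sqrt3)<0.60461$ and $k=\frac13+\frac\kappa2<0.63564$. Integrating Lemma 6 and dividing by $3\sqrt3$ yields
$$A_0+\Big(\frac{A_0}2-\frac{4\pi}9\Big)(g-1)\le\mathcal A+\frac49\mathcal H+k\mathcal P+\int C^2(\kappa|H|+\kappa-1).\tag{8}$$
The coefficient of $g-1$ is positive.

*Proof of Theorem 1.* Suppose $\mathcal A+\frac12\mathcal H+\frac32\mathcal C+\frac23\mathcal P\le A_0$. By Lemma 5, inequality (8) applies. Using $\kappa|H|\le\frac1{20}|H|^2+5\kappa^2$ and $C^2\le1$, we obtain
$$A_0\le\mathcal A+0.495\,\mathcal H+1.44\,\mathcal C+0.64\,\mathcal P.$$
Hence $\mathcal H=\mathcal C=\mathcal P=0$ and $\mathcal A=A_0$. So $F$ is Lagrangian with $\mathcal W^-=2A_0$, and it is the Clifford torus by [WXZ]. ∎

*Proof of Theorem 2.* Suppose $\frac12(\mathcal W^-+5\mathcal W^+)=\mathcal A+3\mathcal H+15\mathcal C\le A_0$. Again (8) applies, and (7) gives $\mathcal P\le4\mathcal H+12\mathcal C$. Using $\kappa|H|\le\frac1{80}|H|^2+20\kappa^2$, we obtain
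$$A_0\le\mathcal A+2.9996\,\mathcal H+14.6\,\mathcal C.$$
We conclude as before. ∎

## 4. The canonical lift of a totally real torus

Let $F$ be a torus with $s>0$ everywhere. Parametrize it conformally by $\mathbb R^2/2\pi\Lambda$, where the lattice $\Lambda$ has covolume $1$. Write $\langle f\rangle$ for the flat average of $f$.

Multiplying a lift $z$ by $e^{if}$ multiplies $\sigma$ by $e^{3if}$. So there is a lift $Z:\mathbb R^2\to S^5$ with $\sigma=s>0$, unique up to a cube root of unity. By uniqueness,
$$Z(\,\cdot+2\pi\gamma)=\chi(\gamma)Z\qquad(\gamma\in\Lambda),$$
where $\chi$ is a homomorphism from $\Lambda$ to the cube roots of unity. For this lift, (6) gives $\eta=-q/(3s)$. Put
$$\mathcal R=\int|\eta|^2dA=\int\frac{|q|^2}{9s^2}\,dA,\qquad (\alpha,\tau,\varrho,\alpha_0)=\frac1{4\pi^2}(\mathcal A,\mathcal T,\mathcal R,A_0).$$
Thus $\alpha_0=1/(3\sqrt3)=0.19245\ldots$, and $\varrho=\langle|\eta|^2\rangle$ in the flat norm. Conformality gives
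$$\langle|\partial_\gamma Z|^2\rangle=|\gamma|^2\alpha+\langle\eta(\gamma)^2\rangle,\qquad \int\det(Z,Z_x,Z_y)\,dx\,dy=\int s\,dA.\tag{9}$$

The first estimate averages over parallel loops, as in Loewner's systolic inequality.

**Lemma 7.** *If $\chi(\gamma)=e^{2\pi i/3}$, then*
$$|\gamma|^2\alpha\ge\tfrac29-\big\langle\tfrac13\eta(\gamma)+\eta(\gamma)^2\big\rangle.$$

*Proof.* Along each line in the direction $\gamma$, the Fourier frequencies $\xi$ of $Z$ lie in $\frac13+\mathbb Z$. They satisfy $\xi^2+\frac13\xi-\frac29=(\xi-\frac13)(\xi+\frac23)\ge0$. Since $|Z|=1$, Parseval's identity gives $\langle|\partial_\gamma Z|^2\rangle+\frac13\langle\eta(\gamma)\rangle\ge\frac29$. Now use (9). ∎

**Lemma 8.** *Let $\gamma\in\Lambda$ be primitive with $\chi(\gamma)=1$, and put $\delta=|\gamma|^4/9$. Then*
$$11.5\,\Big(\int s\,dA\Big)^2\le\Big[\big(1+\tfrac\delta2\big)\mathcal A+\tfrac{1+\delta}2\,\mathcal R\Big]^3.$$

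*Proof.* Rotate and rescale so that $\gamma=(1,0)$. The strip $0\le x\le2\pi$, $0\le y\le L$ is then a fundamental domain, where $L=2\pi\beta$ and $\beta$ is the original value of $|\gamma|^{-2}$. Thus $\delta=1/(9\beta^2)$.

Write $Z=U(y)+Y(x,y)$, where $U$ is the mean of $Z$ in $x$. This centre curve also plays a central role in [NW]. Define
$$v(y)=\operatorname{Re}\int_0^{2\pi}\det\big(Y,Y_x,Y_y+\tfrac32U'\big)dx,\qquad e(y)=\frac12\int_0^{2\pi}\big((1+\delta)|Z_x|^2+|Z_y|^2\big)dx.$$
Integration by parts in $x$ gives
$$\operatorname{Re}\int_0^{2\pi}\det(Z,Z_x,Z_y)\,dx=v(y)+\frac12\frac d{dy}\operatorname{Re}\int_0^{2\pi}\det(U,Y_x,Y)\,dx.\tag{10}$$
All these functions of $y$ are $L$-periodic, because $\chi^3=1$. By (9),
$$V:=\int_0^Lv=\int s\,dA,\qquad E:=\int_0^Le\le\big(1+\tfrac\delta2\big)\mathcal A+\tfrac{1+\delta}2\mathcal R.$$

Let $f_0(y)=\cos(y/3\beta)$ for $|y|\le3\pi\beta/2$, extended by zero. For a translate $f=f_0(\cdot-y_0)$, define
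$$Z^f=fY+\int_{y_0}^yfU'$$
on the cylinder over the support of $f$. This map is constant on each boundary circle, so it defines an integral $2$-cycle in $\mathbb C^3$. Identity (10), applied to $Z^f$, gives
$$\operatorname{Re}\iint\det(Z^f,Z^f_x,Z^f_y)=\int f^3v\,dy.$$
Since $f''=-\delta f$ on the support, integration by parts and Wirtinger's inequality in $x$ give
$$\iint|(fY)_y|^2=\iint f^2\big(|Y_y|^2+\delta|Y|^2\big)\le\iint f^2\big(|Y_y|^2+\delta|Y_x|^2\big).$$
So the Dirichlet energy of $Z^f$, and hence its area, is at most $\int f^2e\,dy$.

The two-form $\operatorname{Re}\det(z,\cdot,\cdot)$ has exterior derivative $3\operatorname{Re}(dz_1\wedge dz_2\wedge dz_3)$, of comass $3$. Almgren's inequality and Stokes' theorem therefore imply
$$\sqrt{4\pi}\int f^3v\,dy\le\Big(\int f^2e\,dy\Big)^{3/2}\le E^{1/2}\int_0^LG(y-y_0)^{3/2}e(y)\,dy.$$
Here $G=\sum_{j\in\mathbb Z}f_0(\cdot+jL)^2$, and the last step is Jensen's inequality. Integrating over $y_0\in[0,L]$ gives
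$$\sqrt{4\pi}\;V\int f_0^3\le E^{3/2}\int_0^LG^{3/2}.$$

Use the variable $u=y/3\beta$, so that $\int f_0^3\,du=\frac43$. One period of $G$ consists of two pieces.

- On $[-\frac\pi6,\frac\pi6]$ we have $G=\cos^2u$, and $\int G^{3/2}du=\frac{11}{12}$.
- On $[\frac\pi6,\frac\pi2]$ we have $G=1-\frac12\cos(2u-\frac{2\pi}3)$. By Cauchy–Schwarz,
$$\Big(\int G^{3/2}du\Big)^2\le\int G\,du\int G^2du=\Big(\frac\pi3-\frac{\sqrt3}4\Big)\Big(\frac{3\pi}8-\frac{15\sqrt3}{32}\Big)<0.475^2.$$

Hence $E^3\ge4\pi\,(4/3)^2\,(1.392)^{-2}\,V^2\ge11.5\,V^2$. ∎

## 5. Proof of Theorem 3

Assume $s^2\ge\frac12$ and $\mathcal W=\mathcal A+\mathcal T\le A_0$. We show that $F$ is the Clifford torus.

By Lemma 5, the normal Euler number is zero. The map $X\mapsto(JX)^\perp$ identifies the tangent and normal bundles, so $\Sigma$ is a torus.

**Step 1: a priori bounds.** Theorem 1 gives $\mathcal A+\frac12\mathcal T+\frac23\mathcal P\ge A_0\ge\mathcal A+\mathcal T$, so $\mathcal P\ge\frac34\mathcal T$. By (7), $\int|q|^2\le\frac{13}4\mathcal T$. Using also $1-s=C^2/(1+s)$, we get
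$$\mathcal R\le\tfrac{13}{18}\mathcal T,\qquad \int s\,dA\ge\mathcal A-\tfrac15\mathcal T.\tag{11}$$
Put $r=\tau/\alpha$. We have $\alpha+\tau\le\alpha_0$, while (2) and [NW] give $3\alpha+\tau\ge\frac12$. Hence
$$\tau\le0.0387,\qquad r\le0.252.\tag{12}$$

Choose a reduced basis $\gamma_1,\gamma_2$ of $\Lambda$. Up to a Euclidean isometry,
$$\gamma_1=b^{-1/2}(1,0),\qquad \gamma_2=b^{-1/2}(a,b),\qquad 0\le a\le\tfrac12,\quad a^2+b^2\ge1.$$
In particular $b\ge\sqrt3/2$. Let $\varphi$ be the angle between $\gamma_1$ and $\gamma_2$.

Suppose that $b\le1.08$ and $\cos\varphi\ge\frac14$. Then $a\ge b/\sqrt{15}$, so
$$\frac{1+b^2+a^2-a}b\le\frac1b+\frac{16b}{15}-\frac1{\sqrt{15}}<1.821.$$
By convexity, the last inequality need only be checked at $b=\sqrt3/2$ and $b=1.08$. Now (2) and [MR] give $3\alpha+\tau\ge1/1.821$. Therefore
$$\tau\le0.0142,\quad r\le0.08\qquad\text{if }b\le1.08\text{ and }\cos\varphi\ge\tfrac14.\tag{13}$$

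**Step 2: short loops have nontrivial monodromy.** If $\gamma$ is primitive and $\chi(\gamma)=1$, Lemma 8 and (11) give
$$\mathcal W\ge\frac{11.5\,(1+r)(1-r/5)^2}{\big(1+\frac\delta2+\frac{13}{36}(1+\delta)r\big)^3}.$$
The right side decreases in $\delta$, and its logarithmic derivative in $r$ is negative. It exceeds $7.9$ at $(\delta,r)=(\frac4{27},0.252)$ and exceeds $7.68$ at $(\frac14,0.08)$. Both values exceed $A_0$. Thus, for primitive $\gamma$,
$$\chi(\gamma)\ne1\quad\text{if }|\gamma|^2\le\tfrac2{\sqrt3},\quad\text{or if }|\gamma|^2\le\tfrac32\text{ and }r\le0.08.\tag{14}$$
In particular, $\chi(\gamma_1)\ne1$.

**Step 3: the lattice is close to hexagonal.** Suppose $\chi(\gamma)\ne1$. Put $m_\gamma=|\gamma|^{-2}$ and $X_\gamma=\langle\eta(\gamma/|\gamma|)^2\rangle$. Lemma 7, applied to $\gamma$ or $-\gamma$, gives
$$\alpha\ge\tfrac29m_\gamma-\tfrac13\sqrt{m_\gamma X_\gamma}-X_\gamma.\tag{15}$$
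Define
$$\Psi(m,c,\tau)=\tfrac29m-\tfrac13\sqrt{mc\tau}+(1-c)\tau.$$
Taking $\gamma=\gamma_1$ and using (11), we get $\alpha+\tau\ge\Psi(b,\frac{13}{18},\tau)$.

If also $\chi(\gamma_2)\ne1$, average (15) over $\gamma_1$ and $\gamma_2$. We have
$$\tfrac12(m_{\gamma_1}+m_{\gamma_2})\ge\sqrt{m_{\gamma_1}m_{\gamma_2}}=\sin\varphi,\qquad X_{\gamma_1}+X_{\gamma_2}\le(1+\cos\varphi)\varrho.$$
In the ranges used here, $\Psi$ increases in $m$ and decreases in $c$. So Cauchy–Schwarz gives
$$\alpha+\tau\ge\Psi\big(\sin\varphi,\ \tfrac{13}{36}(1+\cos\varphi),\ \tau\big).$$

Consider the three cases in the table. In the last two, $|\gamma_2|^2=b/\sin^2\varphi$ is at most $1.152<2/\sqrt3$ and $1.19$ respectively. Hence $\chi(\gamma_2)\ne1$ there, by (13) and (14).

| Case | $m\ge$ | $c\le$ | $\tau\le$ | $\Psi>$ |
|---|---|---|---|---|
| $b\ge1.08$ | $1.08$ | $0.723$ | $0.0387$ | $0.1927$ |
| $b\le1.08,\ \cos\varphi\le\frac14$ | $0.968$ | $0.452$ | $0.0387$ | $0.1929$ |
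| $b\le1.08,\ \frac14\le\cos\varphi\le0.3$ | $0.953$ | $0.47$ | $0.0142$ | $0.1927$ |

For the listed $m$ and $c$, the function $\Psi$ decreases in $\tau$ up to $mc/(36(1-c)^2)>0.04$. So the last column follows by evaluating $\Psi$ at the listed values. Each case contradicts $\alpha+\tau\le\alpha_0<0.1925$.

It follows that $b\le1.08$ and $\cos\varphi\ge0.3$.

**Step 4: the sharp estimate.** Now $a\ge0.314\,b$, so
$$|\gamma_1|^2\le|\gamma_2|^2\le|\gamma_2-\gamma_1|^2=\frac{(1-a)^2+b^2}b\le\frac1b+1.1\,b-0.628<\frac32.$$
Let $(\beta_1,\beta_2,\beta_3)=(\gamma_1,-\gamma_2,\gamma_2-\gamma_1)$. By (13) and (14), each $\chi(\beta_i)$ is a nontrivial cube root of unity. Their product is $1$, so they are equal. After reversing all three signs if necessary, $\chi(\beta_i)=e^{2\pi i/3}$ for every $i$.

Put $c_i=-\beta_j\cdot\beta_k$ for $\{i,j,k\}=\{1,2,3\}$. These numbers are nonnegative because the basis is reduced. Since $\sum\beta_i=0$ and the covolume is $1$, Selling's identities hold:
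$$c_1c_2+c_2c_3+c_3c_1=1,\qquad |\xi|^2=\sum c_i\,\xi(\beta_i)^2\quad\text{for every covector }\xi.$$
In particular, $\sum c_i|\beta_i|^2=2$ and $S:=\sum c_i\ge\sqrt3$.

Sum Lemma 7 with weights $c_i$, and add $2\varrho=2\sum c_i\langle\eta(\beta_i)^2\rangle$. This gives
$$2(\alpha+\varrho)\ge\frac{7S}{36}+\Big\langle\sum c_i\big(\eta(\beta_i)-\tfrac16\big)^2\Big\rangle\ge\frac{7S}{36}+\frac{c_1c_2c_3}4.$$
The last step is trivial if some $c_i$ vanishes. Otherwise it is Cauchy–Schwarz, using $\sum(\eta(\beta_i)-\frac16)=-\frac12$ and $\sum c_i^{-1}=(c_1c_2c_3)^{-1}$. Thus
$$72(\alpha+\varrho)\ge7S+9c_1c_2c_3.$$

If $S\ge2$, the right side is at least $14>8\sqrt3$. If $\sqrt3\le S\le2$, Schur's inequality $S^3+9c_1c_2c_3\ge4S$ bounds it below by $11S-S^3$. This concave function has endpoint values $8\sqrt3$ and $14$. In both cases $\alpha+\varrho\ge8\sqrt3/72=\alpha_0$.

Together with (11), this gives
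$$\alpha+\tfrac{13}{18}\tau\ge\alpha_0\ge\alpha+\tau.$$
So $\tau=0$ and $\mathcal A=A_0$. The torus is minimal and Lagrangian with area $A_0$, and it is the Clifford torus by [WXZ]. ∎

## 6. Proof of Theorem 4

For a Lagrangian torus, $s=1$ and $\varepsilon=0$. By (5), $|q|=2|H|$, so $\mathcal R=\frac49\m\mathcal H$.

We first show that $\eta$ is exact. It is closed, since $d\eta=2F^*\omega=0$. The holonomy of the Hopf connection along a loop $\gamma$ is $\chi(\gamma)\exp(-i\oint_\gamma\eta)$. This holonomy is constant along a Hamiltonian isotopy, because the cylinder swept out by the loop has zero symplectic area. The character $\chi$ is constant by continuity, and $\eta=0$ on $T_{\rm CL}$. So the periods of $\eta$ remain zero.

Write $\eta=df$ on $L$. Then $Z'=e^{-if}Z$ is a horizontal lift with monodromy $\chi$. Let $\gamma$ be a shortest nonzero vector of $\Lambda$, so that $|\gamma|^2\le2/\sqrt3$. Since $\langle|\partial_\gamma Z'|^2\rangle=|\gamma|^2\alpha$, we have $\mathcal A\ge A_0$ whenever
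$$\langle|\partial_\gamma Z'|^2\rangle\ge\tfrac29.\tag{16}$$
If $\chi(\gamma)\ne1$, then (16) follows from the proof of Lemma 7, applied to $Z'$. We may therefore assume $\chi(\gamma)=1$.

*Case (b).* The components of $Z'$ have winding numbers $n_1,n_2,n_3$ along $\gamma$, and these are constant along the isotopy. On $T_{\rm CL}$, horizontality forces $\sum n_j=0$. The $n_j$ are not all zero, because $\gamma$ is homotopically nontrivial. So $\sum n_j^2\ge2$. Since $|Z'_j|^2\ge\frac19$ on $L$, we get $\langle|\partial_\gamma Z'|^2\rangle\ge\frac19\sum n_j^2$, and (16) holds.

*The remaining claims.* Suppose $\mathcal A<A_0$. By Goldstein's bound, $\mathcal A\in[7.25,7.6]$. Lemma 8 with $\delta\le\frac4{27}$ gives
$$\mathcal H\ge\Theta(\mathcal A):=\frac{243}{62}\Big((11.5\,\mathcal A^2)^{1/3}-\frac{29}{27}\mathcal A\Big).$$
The function $\Theta$ is concave, with $\Theta(7.25)>2.6$ and $\Theta(7.6)>2.1$. Hence $\mathcal H>2$, which proves (a). Also $\mathcal A+\frac17\Theta(\mathcal A)>7.6$ at both endpoints, and so throughout the interval. Therefore $\mathcal A+\frac17\mathcal H>A_0$. ∎
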